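\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathsf{OPT}}

\title{A Short Proof of the Matroid Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gambler is shown the elements of a matroid one at a time, each with an
independent non-negative random weight, and must decide on the spot which ones
to keep. Kleinberg and Weinberg proved that the gambler can collect half as
much weight as a prophet, even when an adversary picks each arrival after
seeing the earlier weights. We give a one-page proof of their theorem. The
gambler uses fixed prices that minimize a potential of MacRury, Nuti and
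Vondr\'ak, and the analysis consists of one perturbation of these prices and one
basis exchange. It needs no second sample, ex-ante relaxation, submodularity or
decomposition of the matroid. The same argument gives the factor $p+1$ for an
intersection of $p$ matroids.

For a gambler who knows the arrival order we give a second, unrelated proof, in
which a single backward recursion replaces the minimization.
\end{abstract}

\section{Introduction}

The prophet inequality of Krengel, Sucheston and Garling~\cite{KS78} dates from
1978. It states that for independent non-negative random variables
$X_1,\ldots,X_n$, some stopping rule $\tau$ satisfies
\[
\E[X_\tau]\ \ge\ \tfrac12\,\E[\max_i X_i].
\]
A gambler who must take or leave each value as it appears therefore loses at
most a factor of two to a prophet who sees all of them in advance. Kleinberg and
Weinberg~\cite{KW} showed that the same factor holds when both players may keep
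any independent set of a matroid. Their gambler is not told the arrival order,
and the order may be chosen step by step by an adversary who watches the weights
go by.

In this paper we give a short proof of that theorem in the same generality. The
whole argument is in Sections~\ref{sec:property} and~\ref{sec:achieving}, and
the only property of matroids that it uses is symmetric basis exchange.

The algorithm is easy to describe. Before the first arrival, give each element
$x$ a price $t_x$, choosing the prices to minimize
\begin{equation}\label{eq:squares}
\max_{B\text{ a basis}}\ \sum_{x\in B}t_x^2\ +\ \sum_x \E\Big[\big((w(x)-t_x)^+\big)^2\Big],
\end{equation}
where $w(x)$ is the weight of $x$. Then accept an element whenever its weight is
at least its price and the accepted set stays inside some basis of maximum total
price. For the analysis, look at the elements that could still be accepted when
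the game ends. Lower their prices by $\varepsilon$ and raise all other prices by
$\varepsilon$. This cannot decrease~\eqref{eq:squares}, and after one basis
exchange the resulting inequality gives the theorem.

With one price vector per matroid, the argument extends to intersections of $p$
matroids and gives the factor $p+1$ of~\cite{MNV} in place of the $4p-2$
of~\cite{KW}. In both settings the threshold for an element depends only on that
element and on the set accepted so far. This is the kind of rule from which
posted-price mechanisms are built in~\cite[Section~6]{KW}.

Section~\ref{sec:aware} treats the easier problem in which the gambler knows the
order. There one can replace the random weights by deterministic ones, working
backward from the last arrival, so that the gambler earns at least the
deterministic optimum and the prophet at most twice that. We have not seen this
argument elsewhere. It does not cover an adaptive adversary, and the main proof
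does not use it.

\subsection{Related work}

We know of three kinds of proof of the matroid prophet inequality. The
original one~\cite{KW} draws a second sample of the weights and charges each
element half of the expected damage that accepting it would do to the optimum of
that sample. It shows that this optimum is submodular under contraction, and it
bounds the total price of a remaining independent set by a bijective exchange.
D\"utting, Feldman, Kesselheim and Lucier~\cite{DFKL} and Lee and
Singla~\cite{LS} recast and extend this approach.

The proofs closest to ours fix the prices in advance and decompose the matroid.
Kalantarzadeh and Pashkovich~\cite{KP} pass to Bernoulli weights through the
ex-ante relaxation and then construct a weighted principal partition. Abdi,
Banihashem, Hajiaghayi and Mittal~\cite{ABHM} repeatedly extract and contract a
tight flat. They show that the associated prices decrease, analyze each minor
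separately, and combine the results by summation by parts. MacRury, Nuti and
Vondr\'ak~\cite{MNV} reduce to Bernoulli weights and minimize a convex potential.
From its subgradients they deduce that the level sets of the prices form a
weighted principal partition, and they too argue block by block.

Our potential~\eqref{eq:squares} is that of~\cite{MNV}, written for general
distributions, and our acceptance rule is the blockwise rule of these papers
described without the blocks. We claim no novelty for the potential, the rule or
the constants. Our contribution is the analysis: the inequality that the gambler
needs is the optimality condition in one direction, so the partition, its minors
and its density conditions never have to be introduced. The longer arguments do
yield things that we do not pursue, including polynomial running time and,
in~\cite{ABHM}, a guarantee against an adversary who sees all weights in advance.

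The third kind of proof, due to Abdi et al.~\cite{ABHHMS}, maintains a
distributional invariant and needs only one sample of each weight. It assumes an
order that is independent of the weights, and so does not give the full
statement of~\cite{KW}.

Splitting the gambler's reward into prices and surpluses is standard; see
\cite{SC,KW,DFKL}. Lemma~\ref{lem:exchange} is a version of the familiar fact
that the maximum-weight bases of a matroid again form a matroid. The recursion in
Section~\ref{sec:aware} is in the spirit of the approximate value functions used
in network revenue management~\cite{MRST} and of local-ratio algorithms for
matroids~\cite{GJS}.

\section{Preliminaries}

\paragraph{Online selection.}
Each element $x$ of a finite set $N$ has a weight $w(x)\ge0$. The weights are
independent and their distributions are known. The elements arrive one at a time
with their weights, and an online algorithm accepts or rejects each one
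irrevocably, keeping the accepted set inside a given downward-closed family of
\emph{feasible} sets. We write $\opt=\E[\max_I w(I)]$, where $I$ ranges over
feasible sets. For a vector $v$ we write $v(S)=\sum_{x\in S}v_x$, and we use
$S+x$ and $S-x$ for insertion and deletion of an element.

As in~\cite{KW}, an \emph{online weight-adaptive adversary} chooses each arrival
as a function of the elements and weights already revealed, and possibly of
private random coins. Every fixed order is a special case.

We discard the elements that lie in no feasible set. We also assume that every
weight has finite mean, since otherwise the gambler gets an infinite expected
reward by waiting for one element. The \emph{expected surplus} of $x$ at price
$z\in\R$ is
\[
s_x(z)=\E\big[(w(x)-z)^+\big],\qquad\text{where } a^+=\max\{a,0\}.
\]
This function is continuous, non-negative and non-increasing.

\paragraph{Matroids.}
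For a matroid, the feasible sets are the independent sets, and the maximal ones
are the \emph{bases}. We use the following textbook property.

\begin{quote}
\textbf{Symmetric exchange}~\cite{Brualdi}. If $B$ and $C$ are bases and
$x\in C\setminus B$, then there is $y\in B\setminus C$ such that $B-y+x$ and
$C-x+y$ are both bases.
\end{quote}
(The other elements of the unique circuit in $B+x$ span $x$, while $C-x$ does
not. Take $y$ to be one of them outside the span of $C-x$.)

\section{Algorithms for Matroids}

This section proves the main theorem of~\cite{KW}.

\begin{theorem}\label{thm:main}
For every matroid and all independent non-negative weights, there is a
deterministic online algorithm whose accepted set $A$ satisfies
$\E[w(A)]\ge\frac12\opt$ against every online weight-adaptive adversary.
\end{theorem}

With fixed prices, the gambler earns the prices of the accepted elements and, in
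expectation, at least the surpluses of the elements that never become blocked.
The prophet earns at most the price of one basis and the surpluses of all
elements. We want prices for which the first quantity is at least half of the
second, whichever set the gambler ends up holding.

\subsection{Detour: A single selection}

In rank one, a classical choice~\cite{SC} is the common price $t$ that solves
$t=\sum_x s_x(t)$. The prophet earns at most $t+\sum_x s_x(t)=2t$. The gambler,
who takes the first weight that is at least $t$, earns at least
\[
t\cdot\Pr[\text{some element is taken}]+\sum_x s_x(t)\cdot\Pr[\text{none is taken}]\ =\ t.
\]
The equation for $t$ says that the derivative of~\eqref{eq:squares} vanishes when
all prices move together. For a general matroid we will move the blocked and
unblocked prices in opposite directions.

\subsection{A property guaranteeing 2-approximation}\label{sec:property}

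Fix prices $t\in\R_+^N$. Let $G$ be the maximum of $t(B)$ over all bases $B$, and
call a set \emph{admissible} if it is contained in a basis of price $G$. Write
\[
U(A)=\{x\notin A: A+x\text{ is admissible}\},\qquad s(S)=\sum_{x\in S}s_x(t_x).
\]

\begin{quote}
\textbf{Algorithm.} Start with $A=\emptyset$. When $x$ arrives, add it to $A$ if
$w(x)\ge t_x$ and $A+x$ is admissible.
\end{quote}
The set $A$ is always admissible, and hence independent.

\begin{definition}
The prices are \emph{covering} if every admissible set $A$ satisfies
\begin{equation}\label{eq:covering}
G+s(N)\ \le\ 2\big(t(A)+s(U(A))\big).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:property}
With covering prices, the algorithm earns at least $\frac12\opt$ in expectation
against every online weight-adaptive adversary.
\end{proposition}

\begin{proof}
Every independent set $I$ has $w(I)\le t(I)+\sum_x(w(x)-t_x)^+$ and $t(I)\le G$,
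so
\begin{equation}\label{eq:prophet}
\opt\ \le\ G+s(N).
\end{equation}
Let $A$ be the final accepted set, and say that $x$ is \emph{offered} if it
passes the admissibility test when it arrives. Then
$w(A)=t(A)+\sum_{x\text{ offered}}(w(x)-t_x)^+$. Nothing that happens before
$w(x)$ is revealed depends on $w(x)$, so the event that $x$ is offered is
independent of $w(x)$. Moreover, every $x\in U(A)$ was offered, because subsets
of admissible sets are admissible. Therefore
\begin{equation}\label{eq:gambler}
\E[w(A)]\ =\ \E[t(A)]+\sum_x s_x(t_x)\Pr[x\text{ is offered}]\ \ge\ \E\big[t(A)+s(U(A))\big].
\end{equation}
Now combine~\eqref{eq:covering}, \eqref{eq:prophet} and~\eqref{eq:gambler}.
\end{proof}

\subsection{Achieving covering prices}\label{sec:achieving}

For $t\in\R^N$ define
\[
\Phi(t)=\max_{B\text{ a basis}}\Phi_B(t),\qquad
\Phi_B(t)=\sum_{x\in B}t_x^2-2\sum_{x\in N}\int_0^{t_x}s_x(z)\,dz .
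\]
This is~\eqref{eq:squares} up to an additive constant, written so that second
moments are not needed. The function $\Phi$ is continuous. Since every element
lies in a basis, $\Phi(t)\ge m^2-2m\,\E[w(N)]$ with $m=\max_x|t_x|$, so $\Phi$
has a minimizer. Replacing each $t_x$ by $|t_x|$ does not increase $\Phi$, so it
has a non-negative minimizer.

The matroid structure enters through one lemma.

\begin{lemma}\label{lem:exchange}
Let $t\in\R_+^N$, let $A$ be admissible, and let $B$ be a basis maximizing
$\sum_{x\in B}t_x^2$. Then $t(B\cap U(A))\ge G-t(A)$.
\end{lemma}

\begin{proof}
Among the bases of price $G$ that contain $A$, choose $C$ with $|C\cap B|$ as
large as possible. Suppose that $x\in C\setminus(A\cup B)$, and take $y$ from
symmetric exchange. As $B-y+x$ is a basis, the choice of $B$ gives $t_y\ge t_x$.
Then $C-x+y$ is a basis of price $G$ that contains $A$ and has more elements in
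$B$, a contradiction. Hence $C\setminus A\subseteq B$. Also
$C\setminus A\subseteq U(A)$ by definition, and $t(C\setminus A)=G-t(A)$.
\end{proof}

\begin{proposition}\label{prop:achieving}
Every non-negative minimizer $t$ of $\Phi$ is covering.
\end{proposition}

\begin{proof}
For any direction $d\in\R^N$, some basis $B$ maximizing $\sum_{x\in B}t_x^2$
satisfies
\begin{equation}\label{eq:direction}
\sum_{x\in N}d_x\,s_x(t_x)\ \le\ \sum_{x\in B}d_x\,t_x .
\end{equation}
Otherwise each of the finitely many functions $\Phi_B$ that attain the maximum at
$t$ would have a negative derivative in direction $d$, and a small step in that
direction would decrease $\Phi$.

Given an admissible set $A$, let $U=U(A)$, and take $d=-1$ on $U$ and $d=1$
elsewhere. By~\eqref{eq:direction} and Lemma~\ref{lem:exchange},
\[
s(N)-2s(U)\ \le\ t(B)-2t(B\cap U)\ \le\ G-2\big(G-t(A)\big).
\]
This is~\eqref{eq:covering}.
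\end{proof}

Propositions~\ref{prop:property} and~\ref{prop:achieving} prove
Theorem~\ref{thm:main}.

\section{Matroid intersections}

Now call a set feasible if it is independent in each of $p$ matroids
$M_1,\ldots,M_p$ on $N$. Apart from bookkeeping, only the direction of the
perturbation changes.

\begin{theorem}\label{thm:intersection}
For an intersection of $p$ matroids, there is a deterministic online algorithm
whose accepted set $A$ satisfies $\E[w(A)]\ge\frac1{p+1}\opt$ against every
online weight-adaptive adversary.
\end{theorem}

\begin{proof}
Give each matroid $M_j$ its own price vector $t^j\in\R^N$, put $t=\sum_j t^j$,
and minimize
\[
\sum_{j=1}^p\ \max_{B\text{ a basis of }M_j}\ \sum_{x\in B}(t^j_x)^2\ -\ 2\sum_{x\in N}\int_0^{t_x}s_x(z)\,dz .
\]
This function is at least $m^2-2pm\,\E[w(N)]$ with $m=\max_{j,x}|t^j_x|$, and it
does not increase when each $t^j_x$ is replaced by $|t^j_x|$. So it has a
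non-negative minimizer, which we fix. Define $G_j$, $j$-admissibility and
$U_j(A)$ from $M_j$ and $t^j$ as in Section~\ref{sec:property}, and keep
$s(S)=\sum_{x\in S}s_x(t_x)$. The algorithm accepts $x$ if $w(x)\ge t_x$ and
$A+x$ is $j$-admissible for every $j$.

Let $A$ be the final set, $U_j=U_j(A)$ and $U=\bigcap_jU_j$. A feasible set has
price at most $\sum_jG_j$, so the proofs of~\eqref{eq:prophet}
and~\eqref{eq:gambler} give
\begin{equation}\label{eq:both}
\opt\le\sum_jG_j+s(N),\qquad \E[w(A)]\ge\E[t(A)+s(U)].
\end{equation}
Perturb $t^j$ alone, in the direction equal to $-1$ on $U_j$ and to $p$
elsewhere. As in~\eqref{eq:direction}, some basis $B$ of $M_j$ maximizing
$\sum_{x\in B}(t^j_x)^2$ satisfies the first inequality below, and
Lemma~\ref{lem:exchange} gives the second:
\[
(p+1)\,s(N\setminus U_j)-s(N)\ \le\ p\,t^j(B)-(p+1)\,t^j(B\cap U_j)\ \le\ (p+1)\,t^j(A)-G_j .
\]
Summing over $j$ and using $\sum_js(N\setminus U_j)\ge s(N)-s(U)$, we get
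\[
\sum_jG_j+s(N)\ \le\ (p+1)\big(t(A)+s(U)\big).
\]
Together with~\eqref{eq:both}, this proves the theorem.
\end{proof}

\section{Lower Bounds}

The standard example~\cite{KS77} shows that the constant in
Theorem~\ref{thm:main} cannot be improved. Only one of two elements may be kept.
The first has weight $1$, and the second has weight $1/\varepsilon$ with
probability $\varepsilon$ and weight $0$ otherwise. The gambler expects at most
$1$ whether or not the first is taken, while $\opt=2-\varepsilon$. For lower
bounds on matroid intersections we refer to~\cite{FPT}.

\section{Order-aware algorithms}\label{sec:aware}

Finally, return to a single matroid, and suppose the gambler knows that the
elements arrive in the order $1,\ldots,n$. We define deterministic weights
$v_n,\ldots,v_1$ one after another. For $A\subseteq\{1,\ldots,i-1\}$ let
\[
V_i(A)=\max\big\{v(J): J\subseteq\{i,\ldots,n\},\ A\cup J\text{ is independent}\big\},
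\]
with $V_i(A)=-\infty$ if $A$ is dependent. For independent
$A\subseteq\{1,\ldots,i-1\}$ put
\[
T_i(A)=V_{i+1}(A)-V_{i+1}(A+i),\qquad\text{and set}\qquad v_i=\E\big[\max\{w(i),T_i(\emptyset)\}\big].
\]
These definitions involve only $v_{i+1},\ldots,v_n$. Splitting on whether
$i\in J$ shows that
\begin{equation}\label{eq:recurrence}
V_i(A)=V_{i+1}(A)+\big(v_i-T_i(A)\big)^+ .
\end{equation}

\begin{lemma}\label{lem:monotone}
$T_i(A)\ge T_i(\emptyset)$.
\end{lemma}

\begin{proof}
If $A+i$ is dependent then $T_i(A)=\infty$. Otherwise let $I$ and $J$ attain
$V_{i+1}(\emptyset)$ and $V_{i+1}(A+i)$. We must show that
$V_{i+1}(\{i\})+V_{i+1}(A)\ge v(I)+v(J)$. If $I+i$ is independent, the sets $I$
and $J$ witness this. If not, extend $I$ and $(A\cup J)+i$ to bases $B$ and $C$,
and apply symmetric exchange with $x=i$. The resulting element $y\notin C$ lies
in $I$, because $B-y+i$ cannot contain $I+i$. The sets $I-y$ and $J+y$ are then
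witnesses.
\end{proof}

\begin{proposition}
The algorithm that accepts $i$ when $w(i)\ge T_i(A)$, where $A$ is the set
accepted so far, earns at least $V_1(\emptyset)\ge\frac12\opt$ in expectation.
\end{proposition}

\begin{proof}
Follow the quantity $w(A)+V_i(A)$, which starts at $V_1(\emptyset)$ and ends at
the gambler's reward. By~\eqref{eq:recurrence}, step $i$ changes it by
$(w(i)-T)^+-(v_i-T)^+$, where $T=T_i(A)$. This is zero if $T=\infty$. Otherwise
Lemma~\ref{lem:monotone} gives $v_i\le T+s_i(T)$, so the expected change given
the past is non-negative. The gambler thus earns at least $V_1(\emptyset)$.

Write $\theta_i=T_i(\emptyset)$, so that $v_i=\theta_i+s_i(\theta_i)$.
By~\eqref{eq:recurrence}, $V_1(\emptyset)=\sum_is_i(\theta_i)$. Since
$w(i)\le v_i+(w(i)-\theta_i)^+$, and $v(I)\le V_1(\emptyset)$ for every
independent set $I$,
\[
\opt\ \le\ V_1(\emptyset)+\sum_is_i(\theta_i)\ =\ 2V_1(\emptyset).\qedhere
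\]
\end{proof}

\end{document}
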